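\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[margin = 1.3in]{geometry}

\newcommand\RR{\mathbb{R}}
\newcommand\Sph{\mathbb{S}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Id{\operatorname{Id}}
\newcommand\WF{\operatorname{WF}_h}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cF{\mathcal{F}}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\dist{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dynass}[theorem]{Dynamical Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Equidistribution of phase shifts by propagation of singularities}
\author{Claude}
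\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H = h^2\Delta + V - E$ on $\RR^d$, where $V$ is smooth and compactly
supported and $E>0$ is a non-trapping energy. Gell-Redman, Hassell and Zelditch
showed that, if almost no interacting ray is periodic under the classical
scattering map, then the eigenvalues of the scattering matrix equidistribute on
the unit circle away from $1$ as $h \to 0$. We give a short proof of their
theorem which uses no Fourier integral operators and assumes no resolvent
estimate. The eigenvalue distribution is an average of spectral measures of
coherent states, propagation of singularities gives the limit of almost every one
of these, and dominated convergence finishes the argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d \ge 2$, let $V \in C_0^\infty(\RR^d)$ be real valued and not identically
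zero, and for $E > 0$ put
\begin{equation}\label{eq:operator}
  H := h^2 \Delta + V - E, \qquad \Delta = -\textstyle\sum_j \partial_{x_j}^2 .
\end{equation}
The scattering matrix $S_h$ of $H$, recalled in \eqref{eq:expansion} below, is a
unitary operator on $L^2(\Sph^{d-1})$. Its eigenvalues $e^{i\beta_{h,n}}$, listed
with multiplicity, are the phase shifts. Their distribution is recorded by the
measure $\mu_h$ on $\Sph^1$ given by
\begin{equation}\label{eq:mu}
  \la \mu_h, f \ra := \frac{(2\pi h)^{d-1}}{c_V} \sum_n f(e^{i\beta_{h,n}}),
  \qquad c_V := E^{(d-1)/2} \Vol(\cI),
\end{equation}
where $\cI \subset T^*\Sph^{d-1}$ is the set of oriented lines that meet
$\supp V$ (see Section \ref{sec:dynamics}).

The purpose of this paper is to give a simple proof of the following theorem of
Gell-Redman, Hassell and Zelditch \cite{GHZ}. We obtain it, as they do, in a
stronger form that allows test functions supported up to the point $1$; this is
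Theorem \ref{thm:main} below.

\begin{theorem}\label{thm:pre}
Suppose that $V$ is non-trapping at energy $E$ and that Assumption \ref{ass:dyn}
holds. Then for every continuous $f \colon \Sph^1 \to \mathbb{C}$ with
$1 \notin \supp f$,
\begin{equation}\label{eq:limit}
  \lim_{h \to 0} \la \mu_h, f \ra = \frac{1}{2\pi} \int_0^{2\pi} f(e^{i\phi}) \, d\phi .
\end{equation}
\end{theorem}

Assumption \ref{ass:dyn} concerns the \textbf{sojourn map} $\cS$, which takes the
line along which a classical particle arrives to the line along which it leaves.
It asks that almost no line in $\cI$ be periodic under $\cS$. The theorem gives a
Weyl law for the phase shifts in an arc.

\begin{corollary}\label{cor:count}
Under the same hypotheses, fix $0 < \phi_0 < \phi_1 < 2\pi$ and let
$N_h(\phi_0,\phi_1)$ count the phase shifts in the arc
$\{e^{i\phi} : \phi_0 \le \phi \le \phi_1\}$. Then
$(2\pi h)^{d-1} N_h(\phi_0,\phi_1) \to c_V (\phi_1 - \phi_0)/2\pi$ as $h \to 0$.
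\end{corollary}

The proof treats one line at a time. To each line $\rho$ we attach a coherent
state $g_\rho \in L^2(\Sph^{d-1})$, and Plancherel's theorem expresses $\mu_h$ as
an integral over $\rho$ of the spectral measures of $S_h$ in these states. If
$\rho$ misses $\supp V$, then $S_h g_\rho$ is close to $g_\rho$, and the spectral
measure concentrates at $1$. If $\rho$ is not periodic, then for $k \ge 1$ the
state $S_h^k g_\rho$ is carried by a different line, so it is almost orthogonal to
$g_\rho$, and the spectral measure tends to the uniform one. The only microlocal
theorem we need is propagation of singularities for $H$ (Theorem
\ref{thm:propagation}).

Equidistribution of phase shifts was first proved for central potentials by
Datchev, Gell-Redman, Hassell and Humphries \cite{DGHH}. The proof in \cite{GHZ}
computes the traces of $S_h^k - \Id$, following Zelditch's work on quantum maps
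\cite{Z}. It rests on the theorem of Alexandrova \cite{A} and Hassell--Wunsch
\cite{HW} that $S_h$ is a semiclassical Fourier integral operator. Ingremeau
\cite{I1} simplified the trace computation and allowed trapping, still relying on
\cite{A}. In \cite{I2} he described the action of $S_h$ on Gaussian states and
proved a resolution of the identity for them. Gell-Redman and Ingremeau \cite{GI}
used these states to compute the traces in scattering by a convex obstacle. Our
use of coherent states comes from \cite{I2, GI}, which are the works closest to
this one; Section \ref{sec:comp} contains a comparison.

Coherent states were used earlier to prove the Gutzwiller trace formula
\cite{CRR}, and their almost orthogonality along orbits of scattering maps has
recently been applied to an inverse problem \cite{N}. For phase shifts in other
settings see \cite{GH, CU}, and for the older literature see \cite{GHZ}.

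\medskip

\noindent\textbf{Reduction to $E = 1$:} Dividing $H$ by $E$ replaces $(h,V,E)$ by
$(h/\sqrt{E}, V/E, 1)$. This changes neither the scattering matrix, nor the
hypotheses, nor $\mu_h$. We therefore take $E = 1$ from now on.

We use the following standard facts about fixed $h$; see \cite{M, Y}. Put
$\sigma := e^{i\pi(d-1)/4}$. We say that a function $u$ has \textbf{incoming data}
$\psi$ and \textbf{outgoing data} $\psi'$, both in $C^\infty(\Sph^{d-1})$, if as
$r \to \infty$
\begin{equation}\label{eq:expansion}
  u(r\theta) = \Big(\frac{2\pi h}{r}\Big)^{\frac{d-1}{2}}
  \Big( \sigma e^{-ir/h} \psi(-\theta) + \bar\sigma e^{ir/h} \psi'(\theta) \Big)
  + O\big(r^{-\frac{d+1}{2}}\big).
\end{equation}
For each $\psi$ there is exactly one solution $u_\psi$ of $Hu = 0$ of this form,
and $S_h \psi := \psi'$. The operator $S_h$ extends to a unitary operator on
$L^2(\Sph^{d-1})$, and $S_h - \Id$ is of trace class. (The scattering matrix of
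\cite{GHZ} is this one conjugated by the antipodal map, so the eigenvalues are the
same.) Unmarked norms and inner products are those of $L^2(\Sph^{d-1})$.

\section{Dynamics}\label{sec:dynamics}

We write points of $T^*\Sph^{d-1}$ as $\rho = (\omega,\eta)$ with
$\omega \in \Sph^{d-1}$ and $\eta \in \omega^\perp$. The Liouville measure is then
$d\rho = d\eta\, d\omega$. We identify $\rho$ with the line
$\ell_\rho := \eta + \RR\omega$, oriented by $\omega$, and we put
$\Lambda_\rho := \ell_\rho \times \{\omega\} \subset T^*\RR^d$. The $\Lambda_\rho$
are the trajectories of the free Hamiltonian $|\xi|^2$ at energy $1$. Throughout,
$K := \supp V$.

\medskip

\noindent\textbf{The sojourn map:} Let $\gamma_\rho$ be the trajectory of the
Hamiltonian $|\xi|^2 + V(x)$ with $\gamma_\rho(t) = (\eta + 2t\omega, \omega)$ for
$t \ll 0$. We assume that $V$ is \textbf{non-trapping}, that is, $|x(t)| \to \infty$
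as $t \to \pm\infty$ on every trajectory of energy $1$. Each such trajectory is
then straight for large $|t|$, so up to a shift in time it is one of the
$\gamma_\rho$. Moreover, there is a unique line $\cS(\rho)$ such that
\[
  \gamma_\rho(t) \in \Lambda_{\cS(\rho)} \quad \text{for } t \gg 0 .
\]
Either end of a trajectory determines the other, so $\cS$ is a bijection of
$T^*\Sph^{d-1}$.

\medskip

\noindent\textbf{The interaction region:} This is the compact set
\[
  \cI := \{ \rho : \ell_\rho \cap K \ne \varnothing \}.
\]
A trajectory follows its incoming line until it first reaches $K$. Hence $\cI$ is
also the set of $\rho$ for which $\gamma_\rho$ passes over $K$, which is the
definition used in \cite{GHZ}. The hypothesis made there is the following.

\begin{dynass}\label{ass:dyn}
For every $k \ge 1$, the set $\{ \rho \in \cI : \cS^k(\rho) = \rho \}$ has
Liouville measure zero.
\end{dynass}

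\section{Semiclassical scattering matrix}\label{sec:scattering}

In this section we show that $S_h$ moves the lines that carry a wave according to
$\cS$. To do so we compare $u_\psi$ with free waves.

\medskip

\noindent\textbf{Free waves:} Let
\[
  P\psi(x) := \int_{\Sph^{d-1}} e^{ix\cdot\theta/h} \psi(\theta) \, d\theta,
  \qquad
  P^* v(\theta) := \int_{\RR^d} e^{-ix\cdot\theta/h} v(x) \, dx .
\]
Then $(h^2\Delta - 1)P\psi = 0$ and $\sup |P\psi| \le C \|\psi\|$. By stationary
phase, the incoming and outgoing data of $P\psi$ are both $\psi$. By uniqueness, a
free solution of the form \eqref{eq:expansion} equals $P\psi$ as soon as either of
its data is $\psi$.

The outgoing and incoming fundamental solutions of $h^2\Delta - 1$ are
\[
  G_+(x) = h^{-d} e^{i|x|/h} a(|x|/h), \qquad G_- = \overline{G_+},
\]
where $e^{ir} a(r) = \frac{i}{4} (2\pi r)^{1-d/2} H^{(1)}_{d/2-1}(r)$. They are
locally integrable, and Hankel's expansion \cite[\S 7.2]{W} gives, for $r \ge 1$
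and $j \ge 0$,
\begin{equation}\label{eq:hankel}
  a(r) = \tfrac{i}{2} \bar\sigma (2\pi r)^{-\frac{d-1}{2}} + O\big(r^{-\frac{d+1}{2}}\big),
  \qquad a^{(j)}(r) = O\big(r^{-\frac{d-1}{2} - j}\big).
\end{equation}
The first two identities below are the Lippmann--Schwinger equations.

\begin{lemma}\label{lem:LS}
For $\psi \in C^\infty(\Sph^{d-1})$ and $u = u_\psi$,
\begin{gather}
  u + G_+ * (Vu) = P\psi, \qquad u + G_- * (Vu) = P S_h \psi, \label{eq:LS} \\
  (S_h - \Id)\psi = -i\pi (2\pi h)^{-d} P^*(Vu). \label{eq:amplitude}
\end{gather}
\end{lemma}

\begin{proof}
Use \eqref{eq:hankel} and $|r\theta - y| = r - \theta\cdot y + O(1/r)$ for
$y \in K$. We find that $G_+ * (Vu)$ has incoming data $0$ and outgoing data
$i\pi(2\pi h)^{-d} P^*(Vu)$, and likewise that $G_- * (Vu)$ has outgoing data $0$.
The left sides in \eqref{eq:LS} are thus free solutions, the first with incoming
data $\psi$ and the second with outgoing data $S_h\psi$. This proves \eqref{eq:LS}.
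Comparing outgoing data in the first equation gives \eqref{eq:amplitude}.
\end{proof}

\noindent\textbf{Wavefront sets:} Consider a family of functions $u = u_h$ on
$\RR^d$, where $h$ runs over an interval $(0,h_0)$ or over a sequence tending to
$0$. It is \textbf{tempered} if its $L^2$ norm on each compact set is $O(h^{-M})$
for some $M$. A point $(x_0,\xi_0)$ lies outside the \textbf{wavefront set}
$\WF(u)$ of a tempered family if, for some $\chi \in C_0^\infty$ equal to $1$ near
$x_0$,
\[
  \cF_h(\chi u)(\xi) := \int e^{-ix\cdot\xi/h} \chi(x) u(x) \, dx = O(h^\infty)
  \quad \text{uniformly for $\xi$ near $\xi_0$}.
\]
One has $\WF(u \pm v) \subset \WF(u) \cup \WF(v)$. We quote the textbook theorem on
elliptic regularity and propagation of singularities; see
\cite[Theorems E.33 and E.47]{DZ} or \cite[Chapters 8 and 12]{Zw}.

\begin{theorem}\label{thm:propagation}
Let $W \in C_0^\infty(\RR^d)$ be real valued, and let $u$ be a tempered family with
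$(h^2\Delta + W - 1)u = 0$. Then $\WF(u)$ is a union of entire trajectories of
$|\xi|^2 + W(x)$ of energy $1$. If $\WF(u)$ is empty, then $u = O(h^\infty)$ in
$L^2$ of each compact set.
\end{theorem}

By a \textbf{bounded family} we mean a family $\psi = \psi_h$ in
$C^\infty(\Sph^{d-1})$ with $\|\psi\| = O(1)$. For such a family, the case $W = 0$
of the theorem shows that $\WF(P\psi)$ is a union of sets $\Lambda_\rho$. We define
the set of lines that carry $\psi$ to be
\[
  \cL(\psi) := \{ \rho : \Lambda_\rho \subset \WF(P\psi) \}.
\]

\begin{proposition}\label{prop:transport}
Suppose that $V$ is non-trapping.
\begin{enumerate}
\item[(i)] There is $M \in \mathbb{N}$ such that
$\|u_\psi\|_{L^2(K)} \le h^{-M} \|\psi\|$ for all sufficiently small $h$ and all
$\psi \in C^\infty(\Sph^{d-1})$.
\item[(ii)] For every bounded family $\psi$ we have
$\cL(S_h \psi) = \cS(\cL(\psi))$.
\end{enumerate}
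\end{proposition}

\begin{proof}
Let $\psi$ be a bounded family and $u = u_\psi$, and suppose for now that
$\|u\|_{L^2(K)}$ is bounded by a power of $h^{-1}$. We claim that $u$ is tempered
and that, for each $\rho$,
\begin{equation}\label{eq:equiv}
  \rho \in \cL(\psi) \iff \gamma_\rho \subset \WF(u) \iff \cS(\rho) \in \cL(S_h\psi).
\end{equation}

The $L^1$ norm of $G_\pm$ on any ball is $O(h^{-d})$. So $w_\pm := G_\pm * (Vu)$ is
tempered by Young's inequality, and $u$ is tempered by \eqref{eq:LS}. The function
$\cF_h(\chi w_\pm)(\xi)$ is an integral over $y \in K$ of $(Vu)(y)$ times
\[
  \int \chi(x) \, G_\pm(x-y) \, e^{-ix\cdot\xi/h} \, dx .
\]
The phase here is $\pm|x-y| - x\cdot\xi$, which is stationary in $x$ only if
$y = x \mp |x-y|\xi$. Suppose that the ray $\{x_0 \mp t\xi_0 : t \ge 0\}$ misses
$K$. Then, for $(x,\xi)$ near $(x_0,\xi_0)$ and $y \in K$, both $|x-y|$ and the
gradient of the phase are bounded away from zero. Integration by parts, with
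\eqref{eq:hankel} controlling the amplitude, shows that
$(x_0,\xi_0) \notin \WF(w_\pm)$.

In particular $\gamma_\rho(t) \notin \WF(w_+)$ for $t \ll 0$. By \eqref{eq:LS},
such a point belongs to $\WF(u)$ exactly when it belongs to $\WF(P\psi)$. It lies
on both $\gamma_\rho$ and $\Lambda_\rho$, so Theorem \ref{thm:propagation}, with
$W = V$ and with $W = 0$, gives the first equivalence in \eqref{eq:equiv}. The
second follows in the same way from $\gamma_\rho(t) \notin \WF(w_-)$ for $t \gg 0$.
The claim is proved.

If (i) were false, there would be $h_n \downarrow 0$ and $\psi_n$ with
$\|u_{\psi_n}\|_{L^2(K)} = 1$ and $\|\psi_n\| \le h_n^n$. Along this sequence
$P\psi = O(h^\infty)$, so $\cL(\psi)$ is empty, and by \eqref{eq:equiv} the set
$\WF(u)$ contains no $\gamma_\rho$. Since $V$ is non-trapping there are no other
trajectories of energy $1$. Theorem \ref{thm:propagation} now gives
$\WF(u) = \varnothing$ and $\|u\|_{L^2(K)} = O(h^\infty)$, a contradiction.

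Thus (i) holds. The claim therefore applies to every bounded family, and (ii)
follows from \eqref{eq:equiv}.
\end{proof}

\begin{remark}
The argument by contradiction for (i) is adapted from Burq's proof of the
non-trapping resolvent estimate \cite{B}, which uses defect measures. Part (ii) is
a weak form of the theorem of \cite{A, HW}. The idea of deducing such a statement
about a scattering matrix from propagation of singularities appears, for instance,
in Vasy's work on many-body scattering \cite{Va}.
\end{remark}

\section{Trace formula}\label{sec:trace}

Fix a real radial function $b \in C_0^\infty(\RR^d)$, supported in the unit ball,
with $b(0) = 1$. For $h \le 1/2$ and $\rho = (\omega,\eta)$, define the
\textbf{coherent state}
\[
  g_\rho(\theta) := b_\omega(\theta) e^{-i\eta\cdot\theta/h},
  \qquad b_\omega(\xi) := c_h \, b\big( (\xi - \omega)/\sqrt{h} \big),
\]
where $c_h > 0$ is chosen so that $\|g_\rho\| = 1$. The constant $c_h$ does not
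depend on $\rho$ and is $O(h^{-(d-1)/4})$. On the support of $g_\rho$ we have
$\theta\cdot\omega \ge 1 - h/2$. Let $(e_n)$ be an orthonormal basis with
$S_h e_n = e^{i\beta_{h,n}} e_n$. The spectral measure of $S_h$ in the state
$g_\rho$ is the probability measure $\nu_{h,\rho}$ on $\Sph^1$ given by
\[
  \la \nu_{h,\rho}, f \ra := \la f(S_h) g_\rho, g_\rho \ra
  = \sum_n f(e^{i\beta_{h,n}}) \, |\la e_n, g_\rho \ra|^2 .
\]
The following exact formula is a version of the resolution of the identity in
\cite{I2, GI}.

\begin{proposition}\label{prop:trace}
There are constants $m_h = 1 + O(h)$ such that, whenever
$\sum_n |f(e^{i\beta_{h,n}})| < \infty$,
\begin{equation}\label{eq:trace}
  m_h (2\pi h)^{d-1} \Tr f(S_h) = \int_{T^*\Sph^{d-1}} \la \nu_{h,\rho}, f \ra \, d\rho .
\end{equation}
\end{proposition}

\begin{proof}
On the hemisphere $\theta\cdot\omega > 0$ use as coordinate the projection
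$\theta'$ of $\theta$ to $\omega^\perp$. Then $\eta\cdot\theta = \eta\cdot\theta'$
and $d\theta = d\theta'/(\theta\cdot\omega)$, so Plancherel's theorem on
$\omega^\perp$ gives
\[
  \int_{\omega^\perp} |\la e_n, g_{(\omega,\eta)} \ra|^2 \, d\eta
  = (2\pi h)^{d-1} \int_{\Sph^{d-1}} |e_n(\theta)|^2 \,
  \frac{b_\omega(\theta)^2}{\theta\cdot\omega} \, d\theta .
\]
Since $b$ is radial, $m_h := \int b_\omega(\theta)^2 (\theta\cdot\omega)^{-1} d\omega$
is independent of $\theta$ and lies between $1$ and $(1 - h/2)^{-1}$. Integrating in
$\omega$, we get $\int |\la e_n, g_\rho \ra|^2 d\rho = m_h (2\pi h)^{d-1}$. Now
multiply by $f(e^{i\beta_{h,n}})$ and sum over $n$.
\end{proof}

To apply \eqref{eq:trace} we need to know that $g_\rho$ is localized on the line
$\rho$. This does not involve the potential.

\begin{lemma}\label{lem:localize}
The coherent states have the following properties.
\begin{enumerate}
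\item[(i)] For each $N$, uniformly in $\rho$, in $h \le 1/2$, and in $x$ in any
compact set,
\[
  |P g_\rho(x)| \le C_N \big( 1 + \dist(x,\ell_\rho)/\sqrt{h} \big)^{-N}.
\]
\item[(ii)] For fixed $\rho$ we have $\cL(g_\rho) \subset \{\rho\}$.
\item[(iii)] If $\psi$ is a bounded family and $\rho \notin \cL(\psi)$, then
$\la \psi, g_\rho \ra = O(h^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $x = \eta + s\omega + y$ with $y \in \omega^\perp$. Then
$s = x\cdot\omega$ is bounded and $|y| = \dist(x,\ell_\rho)$. Substitute
$\theta = \sqrt{h}\,\zeta + (1 - hq)\omega$, where $\zeta \in \omega^\perp$ and
$q := |\zeta|^2 / (1 + \sqrt{1 - h|\zeta|^2})$. This gives
\[
  P g_\rho(x) = c_h h^{\frac{d-1}{2}} e^{is/h} \int_{\omega^\perp}
  e^{iy\cdot\zeta/\sqrt{h}} \;
  \frac{e^{-isq} \, b(\zeta - \sqrt{h}\, q\, \omega)}{1 - hq} \, d\zeta .
\]
The prefactor is bounded. The fraction is supported in $|\zeta| \le 1$, and each of
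its $\zeta$-derivatives is uniformly bounded. Integration by parts proves (i).

(ii) By (i), $\WF(P g_\rho)$ lies over $\ell_\rho$. For $\chi \in C_0^\infty$, the
function
\[
  \cF_h(\chi P g_\rho)(\xi) = \int_{\Sph^{d-1}}
  \widehat\chi\big( (\xi - \theta)/h \big) g_\rho(\theta) \, d\theta
\]
is $O(h^\infty)$ for $\xi$ away from $\omega$. Hence
$\WF(P g_\rho) \subset \Lambda_\rho$.

(iii) The Fourier multiplier $B := b_\omega(hD)$ multiplies $e^{ix\cdot\theta/h}$
by $b_\omega(\theta)$, so
\[
  \la \psi, g_\rho \ra = (B P\psi)(\eta).
\]
By hypothesis $(\eta,\omega) \notin \WF(P\psi)$. Choose $\chi$ equal to $1$ near
$\eta$ with $\cF_h(\chi P\psi) = O(h^\infty)$ near $\omega$. The support of
$b_\omega$ shrinks to $\omega$, so $B(\chi P\psi)(\eta) = O(h^\infty)$. The
convolution kernel of $B$ has modulus $c_h h^{-d/2} |\check b(x/\sqrt{h})|$ with
$\check b$ a Schwartz function, so its $L^1$ norm outside any neighbourhood of $0$
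is $O(h^\infty)$. As $P\psi$ is uniformly bounded,
$B((1-\chi)P\psi)(\eta) = O(h^\infty)$ too.
\end{proof}

\section{Equidistribution}\label{sec:equi}

We can now prove the strong form of Theorem \ref{thm:pre}. It contains
\cite[Theorem 5.1]{GHZ}, in which $f(z)/(z-1)$ is required to be continuous on
$\Sph^1$.

\begin{theorem}\label{thm:main}
Suppose that $V$ is non-trapping and that Assumption \ref{ass:dyn} holds. Let
$f \colon \Sph^1 \to \mathbb{C}$ be continuous, with $|f(z)| \le C_f |z-1|$ for
some constant $C_f$. Then the sum defining $\la \mu_h, f \ra$ converges absolutely
for every $h$, and \eqref{eq:limit} holds.
\end{theorem}

The limit of the integrand in \eqref{eq:trace} is given by two lemmas, one for each
kind of line. In both, $V$ is non-trapping.

\begin{lemma}\label{lem:outside}
There are $N \ge d$ and $C > 0$ such that, for all sufficiently small $h$ and all
$\rho \notin \cI$,
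\[
  \| (S_h - \Id) g_\rho \| \le C h \, \dist(\ell_\rho, K)^{-N}.
\]
\end{lemma}

\begin{lemma}\label{lem:inside}
If $\cS^k(\rho) \ne \rho$ for all $k \ge 1$, then $\nu_{h,\rho}$ converges weakly
to $d\phi/2\pi$ as $h \to 0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:outside}]
For smooth $\psi$, \eqref{eq:amplitude} and Proposition \ref{prop:transport}(i)
give
\[
  |\la (S_h - \Id)\psi, g_\rho \ra|
  = \pi (2\pi h)^{-d} \Big| \int_K V u_\psi \, \overline{P g_\rho} \, dx \Big|
  \le C h^{-d-M} \|\psi\| \sup_K |P g_\rho| .
\]
The supremum of the left side over $\|\psi\| = 1$ is $\|(S_h^* - \Id) g_\rho\|$,
which equals $\|(S_h - \Id) g_\rho\|$ by unitarity. Now apply Lemma
\ref{lem:localize}(i) with $N = 2(d + M + 1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inside}]
Fix $k \ge 1$. By Proposition \ref{prop:transport}(ii), applied $k$ times, and
Lemma \ref{lem:localize}(ii), we have
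$\cL(S_h^k g_\rho) \subset \{\cS^k(\rho)\}$. This set does not contain $\rho$, so
by Lemma \ref{lem:localize}(iii),
\[
  \la \nu_{h,\rho}, z^k \ra = \la S_h^k g_\rho, g_\rho \ra \longrightarrow 0 .
\]
By conjugation the same holds for $z^{-k}$. Thus the Fourier coefficients of the
probability measures $\nu_{h,\rho}$ tend to those of $d\phi/2\pi$, which implies
weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sum converges absolutely because $S_h - \Id$ is of trace class. By Proposition
\ref{prop:trace},
\begin{equation}\label{eq:average}
  \la \mu_h, f \ra = \frac{1}{m_h \Vol(\cI)} \int_{T^*\Sph^{d-1}}
  \la \nu_{h,\rho}, f \ra \, d\rho, \qquad m_h \to 1 .
\end{equation}
The Cauchy--Schwarz inequality gives
\[
  |\la \nu_{h,\rho}, f \ra| \le C_f \la \nu_{h,\rho}, |z-1|^2 \ra^{1/2}
  = C_f \| (S_h - \Id) g_\rho \| .
\]
By Lemma \ref{lem:outside}, the integrand in \eqref{eq:average} therefore tends to
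$0$ for every $\rho \notin \cI$. For small $h$ it is also bounded, for all $\rho$,
by a fixed multiple of $\min(1, \dist(\ell_\rho,K)^{-N})$. This function is
integrable, since $\dist(\ell_\rho,K) \ge |\eta| - \max_K |x|$ and $N > d-1$.

By Assumption \ref{ass:dyn} and Lemma \ref{lem:inside}, the integrand tends to
$\frac{1}{2\pi}\int_0^{2\pi} f(e^{i\phi})\,d\phi$ for almost every $\rho \in \cI$.
Dominated convergence now gives \eqref{eq:limit}.
\end{proof}

Theorem \ref{thm:pre} is the special case in which $f$ vanishes near $1$.

\begin{proof}[Proof of Corollary \ref{cor:count}]
The indicator function of the arc lies between two continuous functions that vanish
near $1$ and whose integrals are as close as we like to $\phi_1 - \phi_0$. Since
$\mu_h$ is a positive measure, it suffices to apply Theorem \ref{thm:pre} to these
two functions.
\end{proof}

\section{Comparison with \cite{GHZ}, \cite{I1}, \cite{I2} and \cite{GI}}\label{sec:comp}

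The earlier arguments have three parts, and each is shortened or removed here.

The first part is a precise description of $S_h$. In \cite{GHZ, I1} this is the
Fourier integral operator theorem of \cite{A, HW}. The alternative offered by
\cite{I2} is a full asymptotic expansion of $S_h$ on Gaussian states. It is built
from the expansion of the Schr\"odinger propagator on such states, their
asymptotics at spatial infinity, and the non-trapping resolvent estimate. We need
to know only which line carries $S_h^k g_\rho$, and nothing about its phase or
amplitude. That information comes from the two equations \eqref{eq:LS} and
propagation of singularities. The same argument supplies the one a priori bound
that we use.

The second part is the asymptotic evaluation of $\Tr(S_h^k - \Id)$. In \cite{GHZ}
this is done with a trace formula for Fourier integral operators. In \cite{I1} and
\cite{GI}, small sets of exceptional lines are first cut out of phase space. Both
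\cite{GHZ} and \cite{I1} treat large angular momenta separately, using spherical
harmonics. We take the limit at each fixed $\rho$, so a null set of lines can
simply be ignored, and the single estimate of Lemma \ref{lem:outside} covers all
lines outside $\cI$, near or far.

The third part is the passage from polynomials to general $f$, which is delicate
because $\mu_h$ has infinite mass. In \cite{GHZ} it takes a dyadic count of the
eigenvalues near $1$ and a density argument in a weighted space, and \cite{GI}
refers to the corresponding step of \cite{I1}. Here it is not needed, because the
method of moments is applied to the probability measures $\nu_{h,\rho}$ rather than
to $\mu_h$.

Our proof does use the non-trapping hypothesis of \cite{GHZ}, in Proposition
\ref{prop:transport}, and it does not recover the extension to trapping potentials
in \cite{I1}.

\begin{thebibliography}{99}

\bibitem{A} I.~Alexandrova, \emph{Structure of the semi-classical amplitude for
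general scattering relations}, Comm. Partial Differential Equations \textbf{30}
(2005), 1505--1535.

\bibitem{B} N.~Burq, \emph{Semi-classical estimates for the resolvent in
nontrapping geometries}, Int. Math. Res. Not. (2002), no.~5, 221--241.

\bibitem{CU} T.~J.~Christiansen and A.~Uribe, \emph{The semiclassical structure of
the scattering matrix for a manifold with infinite cylindrical end},
arXiv:2112.12007.

\bibitem{CRR} M.~Combescure, J.~Ralston and D.~Robert, \emph{A proof of the
Gutzwiller semiclassical trace formula using coherent states decomposition}, Comm.
Math. Phys. \textbf{202} (1999), 463--480.

\bibitem{DGHH} K.~Datchev, J.~Gell-Redman, A.~Hassell and P.~Humphries,
\emph{Approximation and equidistribution of phase shifts: spherical symmetry},
Comm. Math. Phys. \textbf{326} (2014), 209--236.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical theory of scattering
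resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{GH} J.~Gell-Redman and A.~Hassell, \emph{The distribution of phase shifts
for semiclassical potentials with polynomial decay}, arXiv:1509.03468.

\bibitem{GHZ} J.~Gell-Redman, A.~Hassell and S.~Zelditch, \emph{Equidistribution of
phase shifts in semiclassical potential scattering}, J. London Math. Soc. (2)
\textbf{91} (2015), 159--179. Theorem numbers refer to arXiv:1311.2353.

\bibitem{GI} J.~Gell-Redman and M.~Ingremeau, \emph{Equidistribution of phase
shifts in obstacle scattering}, arXiv:1704.00966.

\bibitem{HW} A.~Hassell and J.~Wunsch, \emph{The semiclassical resolvent and the
propagator for non-trapping scattering metrics}, Adv. Math. \textbf{217} (2008),
586--682.

\bibitem{I1} M.~Ingremeau, \emph{Equidistribution of phase shifts in trapped
scattering}, J. Spectr. Theory \textbf{8} (2018), 1199--1220.

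\bibitem{I2} M.~Ingremeau, \emph{The semi-classical scattering matrix from the
point of view of Gaussian states}, arXiv:1612.06783.

\bibitem{M} R.~B.~Melrose, \emph{Geometric scattering theory}, Cambridge University
Press, 1995.

\bibitem{N} F.~Nicoleau, \emph{Inverse semiclassical scattering at fixed energy},
arXiv:2609.02175.

\bibitem{Va} A.~Vasy, \emph{Propagation of singularities in many-body scattering},
arXiv:math/9906161.

\bibitem{W} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, 2nd
ed., Cambridge University Press, 1944.

\bibitem{Y} D.~R.~Yafaev, \emph{Mathematical scattering theory: analytic theory},
Mathematical Surveys and Monographs 158, Amer. Math. Soc., 2010.

\bibitem{Z} S.~Zelditch, \emph{Index and dynamics of quantized contact
transformations}, Ann. Inst. Fourier \textbf{47} (1997), 305--363.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical analysis}, Graduate Studies in
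Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
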